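\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{A short proof of the exponential growth of invasion ponds on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Goodman proved a law of large numbers, a functional central limit theorem,
large deviation principles and tail asymptotics for the ponds of invasion
percolation on a regular tree. We give a short, self-contained proof of all
of these results. The law of a pond is obtained from a single product
formula, and its size is controlled by Markov's inequality and the $1/k$
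bound for the survival of a critical branching process. The theorems then
reduce to facts about sums of exponential variables.
\end{abstract}

\section{Introduction and definitions}

\subsection{The model: ponds and outlets on a tree}

Fix $\sigma\geq2$ and take the tree with root $o$ in which each vertex has
$\sigma$ children. We picture children as lying above their parent. The edges
carry independent weights, uniform on $[0,1]$. \emph{Invasion percolation}
starts from $\{o\}$ and repeatedly adds the lightest edge on the boundary of
the current subtree.

The heaviest edge that is ever added is the first \emph{outlet}, $e_1$. The
heaviest edge added after $e_{n-1}$ is the outlet $e_n$, and $Q_n$ denotes its
weight. The $n$th \emph{pond} consists of the edges added after $e_{n-1}$ (from
the start, if $n=1$), up to and including $e_n$. That these maxima exist almost
surely will come out of the proof. Our subject is the size of the $n$th pond.

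\subsection{Known results}

Angel, Goodman, den Hollander and Slade \cite{AGHS} described the invasion
cluster of the regular tree as an infinite backbone carrying subcritical
percolation clusters. Building on that description, Goodman \cite{G} showed
that the $n$th pond has length $\ee^{n+o(n)}$ and volume $\ee^{2n+o(n)}$, and
determined the fluctuations, the large deviations and the tails. For related
results on $\mathbb{Z}^2$, see \cite{BJV,DS1,DS2}.

To our knowledge, the proof in \cite{G} is the only existing proof of these
theorems. It takes the structure of the cluster from \cite{AGHS} and establishes
nine conditional tail inequalities. Those for the volume need an exploration
walk, two applications of Freedman's inequality and the Berry--Esseen theorem.
The limit theorems are then transferred from the outlet weights to the ponds
with the help of Skorohod's representation theorem and Varadhan's lemma.

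None of these tools is needed here, for three reasons. First, the probability of
seeing a given pond and outlet weight is an explicit product. These
probabilities add up to one, which proves at once that the ponds exist and have
the required structure. Second, the product can be read in two ways: as a
cluster biased by its boundary size, and as a path with independent clusters
attached. The first reading bounds the probability of a small pond from above,
and the second bounds it from below, each by a first moment. Third, a second
moment is enough for large ponds, even in the large deviation regime, because
$(Q_n-p_c)^{-1}$ already has a tail at least of order $1/x$.

Several ingredients are borrowed. We keep from \cite{G} the plan of conditioning
on the outlet weights, their representation by sums of exponential variables,
and the dominated convergence argument for the constant in \eqref{Ltail}. The
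description by a path with attached clusters is due to \cite{AGHS}. The
size-biased description is the regular tree analogue of a result of
Addario-Berry, Griffiths and Kang \cite{AGK} for the Poisson-weighted infinite
tree; see also \cite[section 2.1]{NT}. Duality for branching processes, the
link between size-biasing and a distinguished path, and Kolmogorov's survival
bound are classical; see \cite{LP}. We prove everything that we use from this
list. Beyond elementary probability, we quote only the extinction theorem for
Galton--Watson processes and, for sums of exponential variables, the strong law
and the theorems of Donsker and Cram\'er.

\subsection{Summary of notation}

The $n$th pond is a tree rooted at the upper end of $e_{n-1}$, or at $o$ if
$n=1$. Let $V_n$ be its number of edges, $R_n$ its height, and $L_n$ the distance
from its root to the upper end of $e_n$. Put $\hat L_n=L_1+\dots+L_n$ and
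$\hat V_n=V_1+\dots+V_n$, and let $R'_n$ be the height of the union of the first
$n$ ponds. We treat these quantities together by letting $(X_n,X'_n)$ stand for
any one of the pairs
\[
(L_n,\hat L_n),\qquad (R_n,R'_n),\qquad (V_n^{1/2},\hat V_n^{1/2}).
\]
In all three cases
\begin{equation}\label{sandwich}
1\leq X_n\leq X'_n\leq X_1+\dots+X_n .
\end{equation}

Under $\P_p$ the edges are open independently with probability $p$, and $K$ is
the open cluster of $o$. We write $\theta(p)=\P_p(K\text{ is infinite})$ and
$p_c=1/\sigma$. A finite subtree $T$ containing $o$, with $\abs T$ vertices, has
$\abs T-1$ edges and a set $\partial T$ of $(\sigma-1)\abs T+1$ boundary edges.

The notation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means $cg\leq f\leq Cg$.
The positive constants $c,C$ may change from line to line. They depend only on
$\sigma$, except that they may also depend on $n$ where $n$ is declared fixed.

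\section{Main results}

The five theorems below are Theorems 2.1--2.5 of \cite{G}.

\subsection{Growth of the sequence of ponds}

Let $\one=(1,\dots,1)\in\mathbb{R}^7$, $\vec Z_0=0$, and for $n\geq1$
\[
\vec Z_n=\Bigl(\log\tfrac1{Q_n-p_c},\,\log L_n,\,\log\hat L_n,\,\log R_n,\,
\log R'_n,\,\tfrac12\log V_n,\,\tfrac12\log\hat V_n\Bigr).
\]

\begin{thm}\label{LLN}
Almost surely, $\vec Z_n/n\to\one$.
\end{thm}

\begin{thm}\label{CLT}
Let $B$ be a standard one-dimensional Brownian motion. As $N\to\infty$,
\[
\left(\frac{\vec Z_{\lfloor Nt\rfloor}-Nt\,\one}{\sqrt N}\right)_{t\geq0}
\Rightarrow(B_t\,\one)_{t\geq0}
\]
in the topology of uniform convergence on compact sets.
\end{thm}

\begin{thm}\label{LDP}
Let $\phi(u)=u-\log u-1$, with $\phi(0)=\infty$, and let
\[
\psi(u)=\begin{cases}\log2-u,&0\leq u\leq\frac12,\\ \phi(u),&u\geq\frac12.\end{cases}
\]
On $[0,\infty)$ and at speed $n$, a large deviation principle holds for
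$\frac1n\log\frac1{Q_n-p_c}$ with rate function $\phi$, and for each of
$\frac1n\log L_n$, $\frac1n\log R_n$ and $\frac1{2n}\log V_n$ with rate function
$\psi$.
\end{thm}

\subsection{Tails of a fixed pond}

\begin{thm}\label{tails}
Fix $n\geq1$. As $\epsilon\downarrow0$ and $k\to\infty$,
\begin{align}
\P\bigl(Q_n<p_c(1+\epsilon)\bigr)
&\sim\frac{2\sigma}{\sigma-1}\,\frac{\epsilon(\log\epsilon^{-1})^{n-1}}{(n-1)!},
\label{Qtail}\\
\P(L_n>k)\sim\P(\hat L_n>k)
&\sim\frac{2\sigma}{\sigma-1}\,\frac{(\log k)^{n-1}}{k\,(n-1)!},
\label{Ltail}\\
\P(R_n>k)\asymp\P(R'_n>k)&\asymp\frac{(\log k)^{n-1}}{k},\label{Rtail}\\
\P(V_n>k)\asymp\P(\hat V_n>k)&\asymp\frac{(\log k)^{n-1}}{\sqrt k}.\label{Vtail}
\end{align}
\end{thm}

Proposition \ref{uniform} gives the order of both tails of $L_n$, $R_n$ and
$V_n$ with constants that do not depend on $n$.

The last theorem concerns ordinary percolation. It shows that allowing a
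critical cluster a few defects gives much heavier tails than \eqref{Rtail}.

\begin{thm}\label{defects}
Let $b_n(k)$ be the $\P_{p_c}$-probability that some path from $o$ to height $k$
contains at most $n$ closed edges. For fixed $n\geq0$, we have
$b_n(k)\asymp k^{-2^{-n}}$ as $k\to\infty$.
\end{thm}

\subsection{Outline of the paper}

Section \ref{structure} finds the law of the ponds and outlet weights. Section
\ref{limits} states the bounds we need for a single pond and deduces Theorems
\ref{LLN} and \ref{CLT}. The same bounds give Theorems \ref{LDP} and \ref{tails}
in sections \ref{LDsection} and \ref{tailsection}, and they are proved in section
\ref{boundsection}. Section \ref{defectsection} treats Theorem \ref{defects}.

\section{Markov structure of the ponds}\label{structure}

\subsection{The dual parameter}

By the extinction theorem, $\theta(q)=0$ for $q\leq p_c$, while for
$q\in(p_c,1)$ the number $\theta=\theta(q)$ is positive and solves
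$1-\theta=(1-q\theta)^\sigma$. In terms of $z=1-q\theta$, this says
\[
\theta=1-z^\sigma,\qquad q=\frac1{1+z+\dots+z^{\sigma-1}}.
\]
Hence $\theta$ is a smooth increasing bijection from $(p_c,1)$ to $(0,1)$.
Define the following functions of $q$:
\[
r=qz^{\sigma-1},\qquad m=\sigma r,\qquad \delta=1-m .
\]
From $z=1-q+qz^\sigma$ we get $1-q=z(1-r)$, and differentiating the equation for
$\theta$ gives $\theta'=m\theta/q+m\theta'$. Therefore
\begin{equation}\label{identities}
q(1-q)^{\sigma-1}=r(1-r)^{\sigma-1},\qquad \frac\theta q=\frac\delta m\,\theta'.
\end{equation}
Also $\delta=q\sum_{i=0}^{\sigma-1}(z^i-z^{\sigma-1})$ and
$\sigma(q-p_c)=q\sum_{i=0}^{\sigma-1}(1-z^i)$. These two expressions, like
$\theta$, are positive and continuous for $z\in[0,1)$; in particular $r<p_c$. As
$z\to1$ both are asymptotic to $(\sigma-1)(1-z)/2$, and
$\theta\sim\sigma(1-z)$. Thus
\begin{equation}\label{comparable}
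\begin{gathered}
\delta\asymp q-p_c\asymp\theta\quad\text{on }(p_c,1),\\
\delta\sim\sigma(q-p_c)\sim\frac{\sigma-1}{2\sigma}\,\theta
\quad\text{as }q\downarrow p_c .
\end{gathered}
\end{equation}

\subsection{A law on shapes, read in two ways}\label{readings}

A \emph{shape} is a pair $(T,e)$, where $T$ is a finite subtree containing $o$
and $e\in\partial T$. It represents the pond $T\cup\{e\}$ with outlet $e$.
Accordingly, let $V=\abs T$, let $R$ be the height of $T\cup\{e\}$, and let $L$
be the height of the upper end of $e$. For $q\in(p_c,1)$ define
\begin{equation}\label{mu}
\mu_q(T,e)=\frac\delta m\bigl[r(1-r)^{\sigma-1}\bigr]^{\abs T}.
\end{equation}

\emph{A biased cluster.} We have
$\P_r(K=T)=r^{\abs T-1}(1-r)^{(\sigma-1)\abs T+1}$. Since
$\abs{\partial T}\leq\sigma\abs T$ and $r<1/2$,
\begin{equation}\label{bias}
\sum_{e\in\partial T}\mu_q(T,e)
=\frac{\delta\abs{\partial T}}{\sigma(1-r)}\,\P_r(K=T)
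\leq2\delta\abs T\,\P_r(K=T).
\end{equation}

\emph{A path with attached clusters.} Choose $\ell\geq1$ with probability
$\delta m^{\ell-1}$, and choose $e$ uniformly among the $\sigma^\ell$ edges whose
upper end has height $\ell$. Declare $e$ closed and the $\ell-1$ edges joining it
to $o$ open. Open all other edges independently with probability $r$, and let
$T$ be the cluster of $o$, which is finite because $r<p_c$. A given shape with
$L=\ell$ is produced with probability
\[
\delta m^{\ell-1}\sigma^{-\ell}\,r^{\abs T-\ell}(1-r)^{(\sigma-1)\abs T}
=\mu_q(T,e).
\]
So $\mu_q$ is a probability measure, under which $L$ is geometric with mean
$1/\delta$.

\subsection{The ponds and their outlet weights}

\begin{prop}\label{law}
Almost surely, all the outlets exist. The process
\[
S_0=0,\qquad S_n=-\log\theta(Q_n)\quad(n\geq1)
\]
has independent exponential increments of mean $1$. Given $Q_n=q$, the $n$th pond
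with its outlet, translated to the root, has law $\mu_q$.
\end{prop}

\begin{proof}
For a shape $(T,e)$, let $A(T,e)$ be the event that
\begin{itemize}
\item the edges of $T$ are lighter than $e$;
\item the other edges of $\partial T$ are heavier than $e$; and
\item some infinite upward path from the upper end of $e$ uses only edges
lighter than $e$.
\end{itemize}
On this event the invasion first exhausts $T$ and then takes $e$. From then on an
edge of the infinite path is always available, so all later edges are lighter
than $e$ and lie above it. Thus the first pond exists and has shape $(T,e)$. In
particular the events $A(T,e)$ are disjoint.

The three conditions concern disjoint sets of edges. So, writing $w_e$ for the
weight of $e$ and using \eqref{identities}, we have for $q\in(p_c,1)$
\begin{equation}\label{product}
\begin{split}
\P\bigl(A(T,e),\,w_e\in dq\bigr)
&=q^{\abs T-1}(1-q)^{(\sigma-1)\abs T}\,\theta(q)\,dq\\
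&=\mu_q(T,e)\,\theta'(q)\,dq .
\end{split}
\end{equation}
Summing over shapes and integrating over $q$ gives $1$. Hence almost surely one
of the events occurs, $\theta(Q_1)$ is uniform on $(0,1)$, and the first pond has
conditional law $\mu_{Q_1}$.

On $A(T,e)$, every infinite upward path from $o$ crosses $\partial T$ and so
contains a weight at least $Q_1$, and one such path has maximal weight exactly
$Q_1$. Up to a null set, then, $\{Q_1<q\}$ is the event that some infinite upward
path from $o$ has all its weights below $q$. Given $A(T,e)$ and $w_e=q$, the
weights above $e$ are conditioned on precisely the translate of this event. The
invasion after $e_1$ is therefore a copy of the original invasion, conditioned to
have first outlet weight below $q$.

Conditioning on $\{Q_1<q\}$ makes $\theta(Q_1)$ uniform on $(0,\theta(q))$ and
does not alter conditional laws given $Q_1$, so the argument can be repeated. By
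induction, given the first $n$ ponds and outlet weights, $e_{n+1}$ exists,
$\theta(Q_{n+1})/\theta(Q_n)$ is uniform on $(0,1)$, and given $Q_{n+1}$ as well,
the next pond has law $\mu_{Q_{n+1}}$. Taking logarithms finishes the proof.
\end{proof}

\section{Law of large numbers and central limit theorem}\label{limits}

\subsection{Bounds for a single pond}

The next proposition, proved in section \ref{boundsection}, says that a pond with
outlet weight $q$ has linear size of order $1/\theta(q)$.

\begin{prop}\label{bounds}
Let $X$ be $L$, $R$ or $V^{1/2}$. Uniformly in $q\in(p_c,1)$ and $x\geq1$,
\begin{align}
\mu_q(X\leq x)&\asymp1\wedge\bigl(\theta(q)x\bigr),\label{small}\\
\E_{\mu_q}(X^2)&\leq C\theta(q)^{-2}.\label{large}
\end{align}
\end{prop}

Since $X\geq1$, the upper bound in \eqref{small} holds for all $x>0$.

\subsection{Proof of Theorems \ref{LLN} and \ref{CLT}}

Recall that $\theta(Q_n)=\ee^{-S_n}$. Conditioning on $Q_n$ and using
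\eqref{small}, \eqref{large} and Markov's inequality gives
\[
\P\bigl(\abs{\log X_n-S_n}>2\log n\bigr)\leq Cn^{-2}+Cn^{-4}.
\]
By the Borel--Cantelli lemma there is an almost surely finite $M$ such that
$\abs{\log X_n-S_n}\leq M+2\log n$ for all $n$. As $S_n$ is increasing,
\eqref{sandwich} yields
\[
S_n-M-2\log n\leq\log X_n\leq\log X'_n\leq S_n+M+3\log n .
\]
Moreover, by \eqref{comparable},
\begin{equation}\label{QS}
\abs{\log\tfrac1{Q_n-p_c}-S_n}\leq C .
\end{equation}
Altogether, $\vec Z_n=S_n\one+O(\log n)$ almost surely. The error is $o(n)$, and
its maximum over $n\leq Nt$ is $o(\sqrt N)$ for each $t$. The two theorems thus
follow from the strong law $S_n/n\to1$ and from Donsker's theorem
$\bigl((S_{\lfloor Nt\rfloor}-Nt)/\sqrt N\bigr)_{t\geq0}\Rightarrow B$. \qed

\section{Large deviations: proof of Theorem \ref{LDP}}\label{LDsection}

The variable $S_n$ has density $f_n(s)=\ee^{-s}s^{n-1}/(n-1)!$ and tail
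\begin{equation}\label{gamma}
\P(S_n>t)=\ee^{-t}\sum_{j=0}^{n-1}\frac{t^j}{j!},\qquad t\geq0 .
\end{equation}
We integrate Proposition \ref{bounds} against this law.

\begin{prop}\label{uniform}
Uniformly in $n\geq1$ and $t\geq0$,
\begin{align}
\P(\log X_n>t)&\asymp\P(S_n>t),\label{upper}\\
\P(\log X_n\leq t)&\asymp\P(S_n\leq t)+2^{-n}\ee^t\,\P(S_n>2t).\label{lower}
\end{align}
\end{prop}

\begin{proof}
By \eqref{small},
\[
\P(\log X_n\leq t)\asymp\E\bigl(1\wedge\ee^{t-S_n}\bigr)
=\P(S_n\leq t)+\ee^t\int_t^\infty\ee^{-s}f_n(s)\,ds .
\]
This is \eqref{lower}, because $\ee^{-s}f_n(s)=2^{1-n}f_n(2s)$.

By \eqref{large}, Markov's inequality and the bound
$f_n(s)\leq\ee^{t-s}f_n(t)$ for $s\leq t$,
\[
\P(\log X_n>t,\ S_n\leq t)\leq C\int_0^t\ee^{2(s-t)}f_n(s)\,ds
\leq Cf_n(t)\leq C\,\P(S_n>t).
\]
This gives the upper bound in \eqref{upper}. Finally, by \eqref{small} there is a
constant $h>0$ such that $\P(\log X_n>t\mid S_n)\geq1/2$ on $\{S_n>t+h\}$. By
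\eqref{gamma}, that event has probability at least $\ee^{-h}\P(S_n>t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Say that a sequence $p_n$ has \emph{rate} $\lambda$ if
$-\frac1n\log p_n\to\lambda$. By Cram\'er's theorem, for $u>0$ the probabilities
$\P(S_n\leq un)$ and $\P(S_n>un)$ have rates $\phi(u\wedge1)$ and $\phi(u\vee1)$.
By \eqref{QS} and the continuity of $\phi$, the same is true with
$\log\frac1{Q_n-p_c}$ in place of $S_n$.

Now put $t=un$ in Proposition \ref{uniform}. For $u>1$, \eqref{upper} has rate
$\phi(u)=\psi(u)$. For $0<u<1$, the two terms on the right of \eqref{lower} have
rates
\[
\phi(u)=\log2-u+\phi(2u)\qquad\text{and}\qquad\log2-u+\phi(2u\vee1)=\psi(u).
\]
The second rate is at most the first, so \eqref{lower} has rate $\psi(u)$.

It remains to make the usual passage from tails to general sets. Let $I$ be
$\phi$ or $\psi$, as appropriate. It is continuous as a map into $[0,\infty]$,
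vanishes at $1$, is strictly monotone on each side of $1$, and tends to $\infty$
at $\infty$. If $F$ is closed and $0<\lambda<\inf_FI$, then
$F\subseteq\{I>\lambda\}$ is covered by at most two tails, each of rate
$\lambda$. This proves the upper bound. If $0<a<b<1$ or $1<a<b$, the probability
of $(a,b]$ is a difference of two tail probabilities with unequal rates, so it
has rate $I(a)\wedge I(b)$. An open set contains such intervals arbitrarily near
each of its points, which proves the lower bound.
\end{proof}

\section{Tail asymptotics: proof of Theorem \ref{tails}}\label{tailsection}

Fix $n$. By \eqref{gamma},
\begin{equation}\label{gammatail}
\P(S_n>\log x)\sim\frac{(\log x)^{n-1}}{x\,(n-1)!}\qquad\text{as }x\to\infty .
\end{equation}
Take $1/x=\theta(p_c(1+\epsilon))$, which is asymptotic to
$2\sigma\epsilon/(\sigma-1)$ by \eqref{comparable}. This gives \eqref{Qtail}.

Next, by \eqref{sandwich},
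\[
\P(X_n>x)\leq\P(X'_n>x)\leq\sum_{i=1}^n\P(X_i>x/n).
\]
Both outer terms are estimated by \eqref{upper} and \eqref{gammatail}, and we get
\begin{equation}\label{order}
\P(X_n>x)\asymp\P(X'_n>x)\asymp\frac{(\log x)^{n-1}}x .
\end{equation}
The choices $x=k$ and $x=\sqrt k$ give \eqref{Rtail} and \eqref{Vtail}.

For the constant in \eqref{Ltail} we argue as in \cite{G}. Write
$\delta=g(\theta)$, so that $\P(L_n>k\mid S_n)=(1-g(\ee^{-S_n}))^k$ for integers
$k$. Integrating against $f_n(s)$ and substituting $y=k\ee^{-s}$,
\[
\P(L_n>k)=\frac{(\log k)^{n-1}}{k\,(n-1)!}
\int_0^k\bigl(1-g(y/k)\bigr)^k\Bigl(1-\frac{\log y}{\log k}\Bigr)^{n-1}dy .
\]
By \eqref{comparable}, the integrand converges to $\ee^{-(\sigma-1)y/(2\sigma)}$
and, for $k\geq3$, is at most $\ee^{-cy}(1+\abs{\log y})^{n-1}$. So the integral
tends to $2\sigma/(\sigma-1)$. Lastly, $\hat L_1=L_1$, and for $n\geq2$ and
$\eta\in(0,1)$,
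\[
\P(L_n>k)\leq\P(\hat L_n>k)\leq\P\bigl(L_n>(1-\eta)k\bigr)+\P(\hat L_{n-1}>\eta k).
\]
The last term is of lower order by \eqref{order}. Letting $k\to\infty$ and then
$\eta\to0$ proves \eqref{Ltail}. \qed

\section{Pond bounds: proof of Proposition \ref{bounds}}\label{boundsection}

\subsection{One subcritical cluster}

Let $H$ be the height of $K$, and let $a_k=\P_p(H\geq k)$ for some
$p\in(0,p_c]$. Bernoulli's inequality gives
\begin{equation}\label{bernoulli}
(1-a/\sigma)^\sigma\geq(1-a/2)^2,\qquad0\leq a\leq1 .
\end{equation}
Hence $a_{k+1}=1-(1-pa_k)^\sigma\leq a_k(1-a_k/4)$, and so
$1/a_{k+1}\geq1/a_k+1/4$. Since $a_0=1$, we obtain Kolmogorov's bound in the form
\begin{equation}\label{kolmogorov}
\P_p(H\geq x)\leq\frac4{x+4},\qquad x\geq0 .
\end{equation}
We measure volume and height together by $Y=\abs K+H^2$.

\begin{lemma}\label{cluster}
For $x\geq1$, we have $\E_r(Y\wedge x^2)\leq14x$. Also $\E_r(Y)\leq33/\delta$.
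\end{lemma}

\begin{proof}
The expected number of vertices of $K$ at height $k$ is $m^k\leq1$. Splitting
according to whether $H<x$, and using \eqref{kolmogorov},
\[
\E_r(\abs K\wedge x^2)\leq\lceil x\rceil+x^2\,\P_r(H\geq x)\leq6x .
\]
Also $\E_r(H^2\wedge x^2)=\int_0^x2y\,\P_r(H\geq y)\,dy\leq8x$. Adding these gives
the first claim.

For the second, $\E_r\abs K=\sum_{k\geq0}m^k=1/\delta$. A union bound over the
vertices at height $k$ shows that $\P_r(H\geq2k)\leq m^k\,\P_r(H\geq k)$. Since
$(2k+2)^2-(2k)^2=8k+4$,
\[
\E_r(H^2)\leq\sum_{k\geq0}(8k+4)\,\P_r(H\geq2k)\leq32\sum_{k\geq0}m^k
=\frac{32}\delta .\qedhere
\]
\end{proof}

\subsection{The whole pond: proof of
\texorpdfstring{\eqref{small} and \eqref{large}}{the two bounds}}

By \eqref{comparable}, it is enough to prove the bounds with $\delta$ in place of
$\theta(q)$.

\emph{The upper bound in \eqref{small}.} Since $R\geq L$ and $L$ is geometric,
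$\mu_q(R\leq x)\leq\mu_q(L\leq x)\leq\delta x$. By \eqref{bias} and Lemma
\ref{cluster},
\[
\mu_q(V\leq x^2)\leq2\delta\,\E_r\bigl(\abs K;\ \abs K\leq x^2\bigr)\leq28\delta x .
\]

\emph{The bound \eqref{large}.} Generate the shape by the path construction of
section \ref{readings}. Removing the edges of the path splits $T$ into $L$
pieces. Given the path, these are independent $r$-clusters, each with one branch
at its root suppressed. Supply an independent replacement for each missing
branch. The pieces are then contained in the first $L$ terms of an i.i.d.\
sequence $K_1,K_2,\dots$ of $r$-clusters, independent of $L$. Let $H_i$ and $Y_i$
be the values of $H$ and $Y$ for $K_i$. Then $V\leq\sum_{i\leq L}\abs{K_i}$ and
$R\leq L+\max_{i\leq L}H_i$, so for all three choices of $X$,
\begin{equation}\label{domination}
X\leq L+\sqrt W,\qquad\text{where }W=Y_1+\dots+Y_L .
\end{equation}
As $\E(L)=1/\delta$ and $\E(L^2)\leq2/\delta^2$, Lemma \ref{cluster} gives
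\[
\E_{\mu_q}(X^2)\leq2\,\E(L^2)+2\,\E(L)\,\E_r(Y)\leq70/\delta^2 .
\]

\emph{The lower bound in \eqref{small}.} Suppose first that $x\geq56$. If
$W\geq(x/2)^2$, then also $\sum_{i\leq L}\bigl(Y_i\wedge(x/2)^2\bigr)\geq(x/2)^2$.
So Markov's inequality and Lemma \ref{cluster} give
\[
\P\bigl(\sqrt W\geq x/2\bigm|L\bigr)\leq28L/x .
\]
This is at most $1/2$ when $L\leq x/56$. By \eqref{domination},
\[
\mu_q(X\leq x)\geq\tfrac12\,\mu_q(L\leq x/56)
\geq\tfrac12\bigl(1-\ee^{-\delta\lfloor x/56\rfloor}\bigr)\geq c\,(1\wedge\delta x).
\]
For $1\leq x<56$ it suffices to note that
$\mu_q(X\leq x)\geq\mu_q(T=\{o\})=\delta(1-r)^{\sigma-1}\geq c\delta$. \qed

\section{Percolation with defects: proof of Theorem \ref{defects}}
\label{defectsection}

The least number of closed edges on a path to height $k$ is the minimum of a
branching random walk, and we use the first-generation recursion that is standard
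in that setting (see \cite{B,DH}). Note that $b_n(k)$ is non-increasing in $k$
and non-decreasing in $n$, with $b_n(0)=1$. Set $b_{-1}=0$ and
\[
x=b_n(k)+(\sigma-1)b_{n-1}(k)\in[b_n(k),\sigma b_n(k)].
\]
Each edge at $o$ begins a path to height $k+1$ with at most $n$ closed edges with
probability $x/\sigma$, independently. Hence $b_n(k+1)=x-G(x)$, where
$G(x)=(1-x/\sigma)^\sigma-1+x$. On $[0,\sigma]$ we have $0\leq G'(x)\leq x$, so
$G$ is increasing and $G(x)\leq x^2/2$. On $[0,1]$ we have $G(x)\geq x^2/4$, by
\eqref{bernoulli}. It follows that
\begin{equation}\label{recursion}
\tfrac14b_n(k)^2\leq b_n(k)-b_n(k+1)+(\sigma-1)b_{n-1}(k)
\leq\tfrac12\sigma^2b_n(k)^2 .
\end{equation}

For $n=0$ we have $x=b_0(k)\leq1$ and $b_0(k+1)\geq x-x^2/2\geq x/(1+x)$, so
$b_0(k)\geq1/(k+1)$. With \eqref{kolmogorov}, this proves the case $n=0$.

Let $n,k\geq1$. The right inequality in \eqref{recursion} gives
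$b_n(k)^2\geq c\,b_{n-1}(k)$. Summing the left inequality over $k,\dots,2k-1$
gives
\[
\tfrac14k\,b_n(2k)^2\leq1+\sigma k\,b_{n-1}(k)\leq Ck\,b_{n-1}(k),
\]
where we used $k\,b_{n-1}(k)\geq k\,b_0(k)\geq1/2$. Thus
$b_n(k)\geq c\sqrt{b_{n-1}(k)}$ and $b_n(2k)\leq C\sqrt{b_{n-1}(k)}$. The theorem
follows by induction on $n$ and monotonicity in $k$. \qed

\end{document}
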